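# A short proof of Paoli's comparison theorem for crossed modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paoli's theorem relates the cotriple (co)homology of a crossed module to the (co)homology of its classifying space with local coefficients. We give a short proof of the whole theorem. The new step is an explicit homomorphism from the cokernel of the cotriple resolution to the nerve of the crossed module. The five lemma shows that it is a weak equivalence.

## 1. The theorem

Let $\Phi=(T,G,\mu)$ be a crossed module, let $\pi=G/\mu(T)$, and let $A$ be a $\pi$-module. In tensor products we make $A$ a right module by $ag=g^{-1}a$.

For a group $K$ over $\pi$, with augmentation ideal $I_K$, and for a crossed module $\Psi=(T',G',\mu')$ over $\Phi$, put

$$
\begin{aligned}
\operatorname{Der}(K,A)&=\operatorname{Hom}_K(I_K,A), & \operatorname{Diff}(K,A)&=A\otimes_K I_K,\\
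\operatorname{Der}(\Psi,A)&=\operatorname{Hom}_{G'}(T'_{\rm ab},A), & \operatorname{Diff}(\Psi,A)&=A\otimes_{G'}T'_{\rm ab}.
\end{aligned}
$$

Thus $\operatorname{Der}(K,A)$ is the usual group of derivations. These are the functors of [P, §2]: the module $\operatorname{Diff}\Psi$ defined there represents $\operatorname{Der}(\Psi,-)$, so it is $T'_{\rm ab}$.

The functor $\mathcal U(T,G,\mu)=T\times G$ to sets has a left adjoint $\mathcal F$ [CCG]. Writing $F(X)$ for the free group on $X$, the crossed module $\mathcal FX$ is the inclusion of the kernel of the projection $F(X)*F(X)\to F(X)$ onto the second factor. The cotriple resolution is

$$\Phi_n=(\mathcal{FU})^{n+1}\Phi=(T_n,G_n,\mu_n),$$

with augmentations $\varepsilon_T\colon T_\bullet\to T$ and $\varepsilon_G\colon G_\bullet\to G$. Put $S_\bullet=G_\bullet/T_\bullet$ and

$$D_n(\Phi,A)=H_n\operatorname{Diff}(\Phi_\bullet,A),\qquad D^n(\Phi,A)=H^n\operatorname{Der}(\Phi_\bullet,A).$$

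The *nerve* of $\Phi$ is the simplicial group $N$ with $N_n=T^n\rtimes G$, where $G$ acts diagonally. For $i\ge1$, the face $d_i$ omits $t_i$ and the degeneracy $s_i$ repeats it. The degeneracy $s_0$ inserts $1$ in front, and

$$d_0(t_1,\dots,t_n;g)=(t_2t_1^{-1},\dots,t_nt_1^{-1};\mu(t_1)g).$$

The classifying space $BK$ of a simplicial group $K$ is the realization of the diagonal of its degreewise nerve. By definition, $B\Phi=BN$. We regard groups as constant simplicial groups.

**Theorem** (Paoli [P, Theorem 13]).

**(i)** *The spaces $BS_\bullet$ and $B\Phi$ are weakly homotopy equivalent.*

**(ii)** *We have $H_0\operatorname{Diff}(S_\bullet,A)\cong A\otimes_\pi I_\pi$ and $H^0\operatorname{Der}(S_\bullet,A)\cong\operatorname{Der}(\pi,A)$. For $n>0$,*

$$H_n\operatorname{Diff}(S_\bullet,A)\cong H_{n+1}(B\Phi,A),\qquad H^n\operatorname{Der}(S_\bullet,A)\cong H^{n+1}(B\Phi,A).$$

**(iii)** *There are long exact sequences*

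$$
\begin{aligned}
\cdots&\to D_n(\Phi,A)\to H_{n+1}(G,A)\to H_{n+1}(B\Phi,A)\to D_{n-1}(\Phi,A)\to\cdots\\
&\to H_2(B\Phi,A)\to\operatorname{Diff}(\Phi,A)\to\operatorname{Diff}(G,A)\to\operatorname{Diff}(\pi,A)\to0
\end{aligned}
$$

*and*

$$
\begin{aligned}
0&\to\operatorname{Der}(\pi,A)\to\operatorname{Der}(G,A)\to\operatorname{Der}(\Phi,A)\to H^2(B\Phi,A)\\
&\to H^2(G,A)\to D^1(\Phi,A)\to H^3(B\Phi,A)\to\cdots.
\end{aligned}
$$

### Previous work

Carrasco, Cegarra and Grandjeán [CCG] introduced the cotriple theory. Grandjeán, Ladra and Pirashvili [GLP] obtained the homology sequence for $A=\mathbb Z$. The integral homology of $B\Phi$ is described as a derived functor by Casas, Ellis, Ladra and Pirashvili [CELP], who also treat higher homotopy types, and by Donadze and Van der Linden [DV].

Paoli's proof is the only one I know of the full statement. For (i), it passes from the trisimplicial nerve of $\Phi_\bullet$ to a bisimplicial set and applies the theorem that degreewise weak equivalences induce weak equivalences of diagonals. It then changes the order of realization and replaces each $B\Phi_n$ by $BS_n$ in a simplicial space. The result is a zigzag of spaces. Part (ii) uses a spectral sequence and a separate diagram chase in degree zero. Part (iii) uses a lemma on aspherical crossed modules, proved separately for homology and cohomology.

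### What is new

We replace the whole proof of (i) by one formula and the five lemma. This gives a stronger statement.

**Proposition 1.** *There is a homomorphism of simplicial groups $f\colon S_\bullet\to N$ over $\pi$, natural in $\Phi$, which is a weak equivalence.*

I have not found this map in the literature. Its construction uses the décalage of Illusie and Duskin, a standard tool for crossed modules; see [Po] and, for the group called $E$ below, [FS].

Parts (ii) and (iii) then follow from two short lemmas. Their ideas are classical and also underlie Paoli's proof. We prove them in full, without a spectral sequence or the degree-zero diagram chase. No result of [P] is used.

### Standard facts

Besides the five lemma, we use the following textbook facts.

**(F1)** A short exact sequence of simplicial groups has a natural long exact sequence of homotopy groups. The space $BK$ is connected, and $\pi_{n+1}BK\cong\pi_nK$ naturally, because $BK$ is the base of a principal $K$-bundle with contractible total space. See [M] for simplicial groups and principal fibrations.

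**(F2)** Let $P_*(L)\to\mathbb Z$ denote the normalized bar resolution of a group $L$, and let $K$ be a simplicial group over $\pi$. The chains and cochains of $BK$ with local coefficients $A$ are naturally homotopy equivalent to the total complexes of

$$A\otimes_{K_i}P_j(K_i)\qquad\text{and}\qquad\operatorname{Hom}_{K_i}(P_j(K_i),A).$$

This is the Eilenberg–Zilber theorem [W, 8.5.1]. It is also the description of these groups from which [P] starts.

**(F3)** A map of first-quadrant double complexes that is a quasi-isomorphism on each column is a quasi-isomorphism on total complexes [W, §2.7].

**(F4)** If $L$ is a free group, then $I_L$ is a free $\mathbb ZL$-module [W, 6.2.6].

## 2. Proof of Proposition 1 and part (i)

We need two properties of the resolution.

**(R1)** The groups $G_n$ and $S_n$ are free, and $G_n=T_n\rtimes S_n$. This is clear from the description of $\mathcal F$, on identifying $S_n$ with the second free factor. These splittings need not commute with the face maps.

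**(R2)** The maps $\varepsilon_T$ and $\varepsilon_G$ are weak equivalences. Indeed, the unit of the adjunction gives the augmented simplicial set $\mathcal U\Phi_\bullet\to\mathcal U\Phi$ an extra degeneracy. So $\varepsilon_T\times\varepsilon_G$ is a weak equivalence, and hence so is each factor.

**The nerve as a quotient.** Let $E_n=N_{n+1}$, with elements written $(t_0,\dots,t_n;g)$. Make $E$ a simplicial group by letting $d_i$ omit $t_i$ and $s_i$ repeat it.

As a simplicial set, $E=T^{\bullet+1}\times G$. The first factor is contractible, being the nerve of a nonempty groupoid with exactly one arrow from any object to any other. So the projection $r\colon E\to G$ is a weak equivalence.

By the simplicial identities, the unused face $d_0$ of $N$ is a surjective homomorphism of simplicial groups

$$p\colon E\to N,\qquad p(t_0,\dots,t_n;g)=(t_1t_0^{-1},\dots,t_nt_0^{-1};\mu(t_0)g).$$

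Its kernel consists of the elements $\kappa(t)=(t^{-1},\dots,t^{-1};\mu(t))$, for $t\in T$. The two crossed module axioms give

$$\kappa(t)\kappa(t')=\kappa(tt'),\qquad (1;g)\,\kappa(t)\,(1;g)^{-1}=\kappa({}^gt).\tag{1}$$

In particular, $\kappa$ identifies $\ker p$ with the constant group $T$.

**The map.** Define $c\colon G_0\to T$ by $c(ts)=\varepsilon_T(t)^{-1}$ for $t\in T_0$ and $s\in S_0$. For $x\in G_n$ with vertices $x_0,\dots,x_n\in G_0$, put

$$h(x)=\big(c(x_0),\dots,c(x_n);\ \varepsilon_G(x)\big)\in E_n.$$

The map $h\colon G_\bullet\to E$ is simplicial, because $d_i$ omits the $i$-th vertex and $s_i$ repeats it.

In degree zero, $h(ts)=\kappa(\varepsilon_Tt)\cdot(1;\varepsilon_Gs)$, which is a homomorphism on $T_0\rtimes S_0$ by (1). An element of $E_n$ is determined by its vertices, so $h$ is a homomorphism in every degree. Since $rh=\varepsilon_G$, it is a weak equivalence.

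For $t\in T_n$ we have $h(t)=\kappa(\varepsilon_Tt)$. Hence $h$ induces a homomorphism $f$ in a commutative diagram with exact rows:

$$
\begin{array}{ccccccccc}
1&\to&T_\bullet&\longrightarrow&G_\bullet&\longrightarrow&S_\bullet&\to&1\\
&&\big\downarrow{\scriptstyle\varepsilon_T}&&\big\downarrow{\scriptstyle h}&&\big\downarrow{\scriptstyle f}\\
1&\to&T&\xrightarrow{\ \kappa\ }&E&\xrightarrow{\ p\ }&N&\to&1.
\end{array}
$$

The first two vertical maps are weak equivalences. By the five lemma, applied to the long exact homotopy sequences, so is $f$.

The elements $ph(x)$ and $\varepsilon_G(x)$ have the same image in $\pi$, so $f$ lies over $\pi$. It is natural in $\Phi$ because the splitting of $G_0$ is. This proves Proposition 1. By (F1), $Bf\colon BS_\bullet\to B\Phi$ is a weak equivalence, which proves (i). ∎

## 3. Proof of parts (ii) and (iii)

Let $K$ be a simplicial group over $\pi$. In the double complexes of (F2), the row $j=0$ is the double complex of the trivial group, so it corresponds to the base point of $BK$. Delete this row, lower $j$ by one, and call the resulting total complexes $C_*(K)$ and $C^*(K)$. Then

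$$H_nC_*(K)=H_{n+1}(BK,*;A),\qquad H^nC^*(K)=H^{n+1}(BK,*;A).\tag{2}$$

For $n>0$, these are the absolute groups $H_{n+1}(BK,A)$ and $H^{n+1}(BK,A)$.

The next lemma is classical; compare [BB] and [Q, Chapter II].

**Lemma 2.** *If every $K_i$ is free, there are natural quasi-isomorphisms*

$$C_*(K)\to\operatorname{Diff}(K,A),\qquad \operatorname{Der}(K,A)\to C^*(K).$$

*Proof.* The truncated bar resolution

$$\cdots\to P_2(K_i)\to P_1(K_i)\to I_{K_i}\to0$$

is exact and, by (F4), consists of free modules. It is therefore contractible, and stays exact under $A\otimes_{K_i}-$ and $\operatorname{Hom}_{K_i}(-,A)$. So the natural maps $P_1(K_i)\to I_{K_i}$ induce quasi-isomorphisms on all columns. Apply (F3). ∎

**Lemma 3.** (a) *The following sequences of complexes are exact:*

$$0\to\operatorname{Der}(S_\bullet,A)\to\operatorname{Der}(G_\bullet,A)\to\operatorname{Der}(\Phi_\bullet,A)\to0,$$

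$$0\to\operatorname{Diff}(\Phi_\bullet,A)\to\operatorname{Diff}(G_\bullet,A)\to\operatorname{Diff}(S_\bullet,A)\to0.$$

*The maps involving $\Phi_\bullet$ are restriction to $T_\bullet$ and $a\otimes[t]\mapsto a\otimes(t-1)$.*

(b) *If $Y_\bullet\to Y$ is one of $\Phi_\bullet\to\Phi$, $G_\bullet\to G$ and $S_\bullet\to\pi$, then*

$$H^0\operatorname{Der}(Y_\bullet,A)=\operatorname{Der}(Y,A),\qquad H_0\operatorname{Diff}(Y_\bullet,A)=\operatorname{Diff}(Y,A).$$

*Proof.* The functor $M^\vee=\operatorname{Hom}(M,\mathbb Q/\mathbb Z)$ preserves and reflects exactness. The tensor–Hom adjunction gives $\operatorname{Diff}(-,A)^\vee=\operatorname{Der}(-,A^\vee)$, compatibly with all the maps above. So it suffices to treat $\operatorname{Der}$, for every $A$.

(a) The group $T_n$ acts trivially on $A$. Hence a derivation of $G_n$ restricts to an equivariant homomorphism on $T_n$, and it factors through $S_n$ exactly when this restriction is zero. Conversely, an equivariant homomorphism $\varphi\colon T_n\to A$ extends to $G_n=T_n\rtimes S_n$ by $\delta(ts)=\varphi(t)$. This is a derivation, since

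$$\delta(ts\,t's')=\varphi(t\cdot st's^{-1})=\delta(ts)+ts\cdot\delta(t's').$$

(b) By (R2) and Proposition 1, we have $\pi_0T_\bullet=T$, $\pi_0G_\bullet=G$ and $\pi_0S_\bullet=\pi$. A $0$-cochain is a cocycle exactly when, as a function on $T_0$, $G_0$ or $S_0$, it descends to $\pi_0$. The augmentations are onto, so the descended function is a derivation (or an equivariant homomorphism) exactly when the original one is. ∎

**End of the proof.** Let $n>0$. Apply Lemma 2 and (2) to $S_\bullet$ and $G_\bullet$, which are degreewise free by (R1). The weak equivalences $f$ and $\varepsilon_G$ lie over $\pi$, so they respect the local coefficients. We obtain

$$
\begin{aligned}
H_n\operatorname{Diff}(S_\bullet,A)&\cong H_{n+1}(B\Phi,A), & H^n\operatorname{Der}(S_\bullet,A)&\cong H^{n+1}(B\Phi,A),\\
H_n\operatorname{Diff}(G_\bullet,A)&\cong H_{n+1}(G,A), & H^n\operatorname{Der}(G_\bullet,A)&\cong H^{n+1}(G,A).
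\end{aligned}
$$

The first line and Lemma 3(b) prove (ii). Substituting both lines and Lemma 3(b) into the long exact sequences of Lemma 3(a) proves (iii). ∎

## 4. A by-product

The map $h$ also identifies the cotriple groups topologically. This section is not needed for the theorem.

**Corollary 4.** *For all $n\ge0$ there are natural isomorphisms*

$$D_n(\Phi,A)\cong H_{n+2}(B\Phi,BG;A),\qquad D^n(\Phi,A)\cong H^{n+2}(B\Phi,BG;A).$$

*Up to signs, the sequences in (iii) are those of the triple $(B\Phi,BG,*)$.*

Paoli conjectures these isomorphisms at the end of [P, §5]. They can also be deduced from (F2) and her Proposition 17, which she proves by several further spectral sequences.

*Proof.* The section $\iota(g)=(1,\dots,1;g)$ of $r$ is a weak equivalence $G\to E$, and $p\iota$ is the inclusion $G\to N$. So all horizontal maps in the commutative diagram

$$
\begin{array}{ccccccc}
\operatorname{Diff}(G_\bullet,A)&\longleftarrow&C_*(G_\bullet)&\xrightarrow{\ h\ }&C_*(E)&\xleftarrow{\ \iota\ }&C_*(G)\\
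\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle p}&&\big\downarrow\\
\operatorname{Diff}(S_\bullet,A)&\longleftarrow&C_*(S_\bullet)&\xrightarrow{\ f\ }&C_*(N)&=&C_*(N)
\end{array}
$$

are quasi-isomorphisms. The mapping cones of the vertical maps therefore have isomorphic long exact sequences.

By Lemma 3(a), the leftmost cone has homology $D_n(\Phi,A)$ in degree $n+1$. By (F2), the rightmost cone has homology $H_{n+2}(B\Phi,BG;A)$ in that degree, and its long exact sequence is that of the triple. For cohomology, use the same diagram with $\operatorname{Der}$ and $C^*$ and with the arrows reversed. ∎
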